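\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corol}{Corollary}
\newcommand{\wsat}{\mathrm{wsat}}

\title{Weak saturation is not always stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\wsat(G,H)$ be the least number of edges in a weakly $H$-saturated subgraph of $G$. Kalinichenko and Zhukovskii conjectured that $\wsat(G(n,p),H)=\wsat(K_n,H)$ with high probability for every graph $H$ and every constant $p$. We disprove this: for every $\varepsilon>0$, there is a connected $H$ for which the difference of the two numbers is $\Omega(n/(\ln n)^{1+\varepsilon})$. The same graph disproves Tuza's conjecture that $\wsat(K_n,H)=c_Hn+O(1)$. In the other direction, for every $H$ and almost all $n$, the difference is at most $n/(\ln n)^{1/3-o(1)}$. We also prove that it vanishes whenever a minimum weakly saturated graph can be built from layers of small logarithmic size, which extends the transference theorem of Kalinichenko and Zhukovskii.
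\end{abstract}

\section{Introduction}

Fix a {\it pattern} graph $H$ without isolated vertices and set $r=|V(H)|$. Let $F$ be a spanning subgraph of a {\it host} graph $G$. An edge $e$ of $G$ missing from $F$ can be {\it restored} if it lies in a copy of $H$ in $F+e$. The graph $F$ is {\it weakly $(G,H)$-saturated} if all missing edges can be restored one after another, and $\wsat(G,H)$ is the least number of edges in such an $F$. If $G$ is complete, we just call $F$ {\it weakly saturated}. The notion goes back to Bollob\'as~\cite{Bol}. We write $\delta(G)$ for the minimum degree, $\omega(G)$ for the clique number, $G|_V$ for an induced subgraph, and {\it whp} for `with probability tending to 1 as $n\to\infty$'.

The following observation is used throughout.
\begin{itemize}
\item[$(*)$] If the common neighbourhood of $u$ and $v$ in the current graph contains an $r$-clique, then the edge $\{u,v\}$ can be restored.
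\end{itemize}
In particular, two cliques joined by a $K_{r,r}$ can be restored to a single clique. Hence
\begin{equation}
\wsat(K_{m_1+\ldots+m_j},H)\leq\sum_{i=1}^j\left(\wsat(K_{m_i},H)+r^2\right)\quad\text{if all }m_i\geq r.
\label{subadd}
\end{equation}
As Alon~\cite{Alon} observed, it follows that $\wsat(K_n,H)=c_Hn+o(n)$ for some constant $c_H$. It also follows that $\wsat(K_n,H)\geq c_Hn-r^2$ for $n\geq r$. In 1992, Tuza~\cite{Tuza} conjectured that $\wsat(K_n,H)=c_Hn+O(1)$ for every $H$. This is known when $c_H=\delta(H)-1$ (see Terekhov and Zhukovskii~\cite{TZ}) and when $c_H<\delta(H)/2$ (Ascoli and He~\cite{AH}).

Call $H$ {\it stable} if, for every constant $p\in(0,1)$, whp
$$
\wsat(G(n,p),H)=\wsat(K_n,H).
$$
The inequality `$\geq$' always holds whp, because $G(n,p)$ is itself weakly saturated whp, by $(*)$. Kor\'andi and Sudakov~\cite{KS} showed that cliques are stable. Kalinichenko and Zhukovskii~\cite{KZ} proved a transference theorem, which implies that $H$ is stable if, for every $n$, some minimum weakly saturated graph has a set of $O(1)$ vertices in which every other vertex has at least $\delta(H)-1$ neighbours. They conjectured that every graph is stable. Kalinichenko, Miralaei, Mohammadian and Tayfeh-Rezaie~\cite{KMMT} proved the conjecture whenever $\wsat(K_n,H)\geq(\delta(H)-1)n-O(1)$. They also proved its asymptotic version: for every $H$, whp $\wsat(G(n,p),H)=(1+o(1))\wsat(K_n,H)$. See also~\cite[Section 4]{TZ2}.

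Our main result shows that both conjectures are false.

\begin{theorem}
For every $\varepsilon\in(0,1)$, there exist a connected graph $H$ and positive constants $c,d,C$ with the following properties.
\begin{enumerate}
\item $cn+\Omega(n^{1-\varepsilon})\leq\wsat(K_n,H)\leq cn+O(n^{1-1/d})$.
\item Every graph $G$ on $n$ vertices with $\delta(G)\geq C$ satisfies
$$
\wsat(G,H)\geq cn+\Omega\left(\frac{n}{\omega(G)^{1+\varepsilon}}\right).
$$
\end{enumerate}
\label{counter}
\end{theorem}

By the first part, $c_H=c$ and Tuza's conjecture fails for $H$. Whp $\omega(G(n,p))=O(\frac{\ln n}{1-p})$, so the second part gives the following.

\begin{corol}
Let $H$ be the graph from Theorem~\ref{counter}. For every constant $p\in(0,1)$, whp
$$
\wsat(G(n,p),H)-\wsat(K_n,H)=\Omega\left(\frac{n}{(\ln n)^{1+\varepsilon}}\right).
$$
Moreover, whp this difference is positive whenever $\frac{2\ln n}{n}\leq p\leq1-n^{-1/(3d)}$.
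\label{gap}
\end{corol}

Thus some hypothesis is needed in any transference theorem. We show that a much weaker one than that of~\cite{KZ} suffices. Call a graph $F$ on $[n]$ {\it $k$-layered} if there is a partition $[n]=Y_1\sqcup\ldots\sqcup Y_l$ into sets of size at most $k$ such that $F|_{Y_1\cup\ldots\cup Y_i}$ is weakly saturated for every $i\in[l]$.

\begin{theorem}
Let $p=p(n)$ and a positive integer $k=k(n)$ satisfy $(p/2)^k\geq n^{-1/(100r)}$. Let $F_n$ be a $k$-layered graph on $[n]$. Then whp
$$
\wsat(K_n,H)\leq\wsat(G(n,p),H)\leq|E(F_n)|.
$$
\label{transfer}
\end{theorem}

For constant $p$, the layers may have size $\Theta(\ln n)$. This is optimal up to the power of the logarithm. Indeed, take $H$ from Theorem~\ref{counter} and apply the construction behind~(\ref{subadd}) with parts of size $\Theta((\ln n)^{2d})$. The resulting graph is $O((\ln n)^{2d})$-layered and has $cn+O(n/\ln^2n)$ edges, which whp is less than $\wsat(G(n,p),H)$.

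\begin{corol}
Suppose that, for some $k\geq1$, a weakly saturated graph can be obtained from a clique of size at least $r$ by adding $k$ vertices and exactly $c_Hk$ edges. Then there is $\gamma>0$ such that, for $p\geq n^{-\gamma}$, whp $\wsat(G(n,p),H)=\wsat(K_n,H)$.
\label{block}
\end{corol}

\begin{proof}
By $(*)$, the same vertices and edges can be added to any larger clique. So $\wsat(K_{n+k},H)\leq\wsat(K_n,H)+c_Hk$ for large $n$. The numbers $\wsat(K_n,H)-c_Hn$ lie in $\frac1k\mathbb{Z}$ and are bounded from below, so equality holds for all large $n$. Hence there are $O(1)$-layered minimum weakly saturated graphs, and Theorem~\ref{transfer} applies.
\end{proof}

The case $k=1$, $c_H=\delta(H)-1$ covers the stability criteria of~\cite{KZ} and~\cite{KMMT}. Corollary~\ref{block} also applies to many graphs with $c_H<\delta(H)-1$, such as those constructed in~\cite[Lemma 2.3]{AH}.

Finally, we show that no pattern graph can lose more than $n$ divided by a power of $\ln n$ for all large $n$. Recall that $\mathcal{N}\subset\mathbb{N}$ has {\it logarithmic density 1} if $\sum_{n\leq x,\,n\notin\mathcal{N}}1/n=o(\ln x)$.

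\begin{theorem}
Let $H$ be a graph without isolated vertices, and let $p\in(0,1)$ be constant.
\begin{enumerate}
\item There is a set $\mathcal{N}$ of logarithmic density 1 such that, as $n\to\infty$ in $\mathcal{N}$, whp
$$
\wsat(G(n,p),H)-\wsat(K_n,H)=O\left(\frac{n\ln\ln n}{(\ln n)^{1/3}}\right).
$$
\item If $\wsat(K_n,H)=c_Hn+O(n/\sqrt{\ln n})$, then whp the difference is $O(n\ln\ln n/\sqrt{\ln n})$, with no restriction on $n$.
\end{enumerate}
\label{upper}
\end{theorem}

We do not determine the best exponent of the logarithm, which lies between $1/3$ and $1$. We also do not know whether the restriction to $\mathcal{N}$ is needed.

Theorems~\ref{counter},~\ref{transfer} and~\ref{upper} are proved in Sections 2, 3 and 4 respectively.

\section{Proof of Theorem~\ref{counter}}

We first describe a system of local rules for labelled tiles. It has a solution on the $d$-dimensional grid, but every near-solution contains many labels that meet pairwise (Section~\ref{tiles}). We then encode the system in a graph $H$, with labels represented by pairs of vertices of the host (Section~\ref{pattern}). The solution on the grid gives an economical weakly saturated graph (Section~\ref{construction}). Conversely, every economical weakly $(G,H)$-saturated graph gives a near-solution, and hence a large clique in $G$ (Section~\ref{lower}).

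Forcing a hierarchical structure by local rules is a classical idea from the theory of aperiodic tilings, see Robinson~\cite{Rob}. Our edge count refines the lower bound of Terekhov and Zhukovskii~\cite{TZ}. The device of putting a graph and its supergraphs into one pattern, and finding the unused parts of the pattern in a large clique, appears in~\cite{AH}.

Choose integers $h,b\geq2$ such that, with $d=2h$ and $q=b+2$,
\begin{equation}
\left(2+\frac2h\right)\frac{\ln q}{\ln b}\leq2+\varepsilon.
\label{param}
\end{equation}
In this section, implicit constants depend only on $\varepsilon$. For $t\in[d]$, let $\bar t=t+h$ if $t\leq h$, and $\bar t=t-h$ otherwise.

\subsection{Tiles}
\label{tiles}

A {\it tile} has {\it registers}
$$
o,\quad\mu^+,\quad\mu^-,\quad\lambda^t\ \ (t\in[d]),\quad\lambda^t_j\ \ (t\in[d],\,j\in[b]),
$$
each holding a {\it label}, which may be an arbitrary object. It also has {\it counters} $\kappa^t_j\in\{0,\ldots,q-1\}$ for $t\in[d]$ and $0\leq j\leq b$.

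Every tile is a {\it $(t,0)$-source}, and a tile is a {\it $(t,0)$-target} if $\lambda^t=o$. For $j\in[b]$, a tile is a {\it $(t,j)$-source} if $\lambda^t=\lambda^{\bar t}$, and a {\it $(t,j)$-target} if $\lambda^t=\lambda^{\bar t}_j$. A tuple of tiles $(T_0;T_1,\ldots,T_d)$ is {\it admissible} if the following hold for every $t\in[d]$.
\begin{itemize}
\item[(A1)] $T_0$ and $T_t$ agree on $o$, and on $\lambda^u$ and $\lambda^u_j$ for all $u\neq t$ and all $j$. They agree on $\mu^+$ if $t>h$, and on $\mu^-$ if $t\leq h$.
\item[(A2)] In $T_0$, we have $\lambda^t_i=\lambda^{\bar t}_j$ if and only if $\lambda^t=\lambda^{\bar t}$ and $i=j$. Also, $\mu^+=\mu^-$ if and only if $\lambda^u=\lambda^{\bar u}$ for all $u\in[d]$.
\item[(A3)] For $0\leq j\leq b$, if $T_0$ is a $(t,j)$-target, then $\kappa^t_j(T_0)=0$. Otherwise, $\kappa^t_j(T_0)-\kappa^t_j(T_t)$ equals $1$ if $T_0$ is a $(t,j)$-source, and $0$ if it is not.
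\end{itemize}
Admissibility is preserved by injective renaming of labels. Up to such renaming, there are finitely many admissible tuples.

\begin{lemma}
One can assign a tile $T(x)$ to every $x\in\mathbb{Z}_{\geq0}^d$ so that the tuple $(T(x);T(x-e_1),\ldots,T(x-e_d))$ is admissible whenever all coordinates of $x$ are positive, and the tiles in $\{0,\ldots,L-1\}^d$ use $O(L^{d-1})$ labels.
\label{tiling}
\end{lemma}

\begin{proof}
For an integer $y\geq0$, read its digits in base $b+1$, starting from the least significant one and stopping just before the first zero. Let $f(y)$ be the resulting word over $[b]$. For a word $w$ of length $k$, the set $f^{-1}(w)$ is a residue class modulo $(b+1)^{k+1}$. In $T(x)$, let $o$ be the empty word, and set
$$
\lambda^t=f(x_t),\qquad\lambda^t_j=f(x_t)j,
$$
$$
\mu^+=(f(x_1),\ldots,f(x_h)),\qquad\mu^-=(f(x_{h+1}),\ldots,f(x_d)).
$$
Then (A1) and (A2) hold, and the box uses $O(L^h)$ labels.

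Let $\kappa^t_j(T(x))$ be the number of $(t,j)$-sources in the longest segment $x,x-e_t,x-2e_t,\ldots$ of $\mathbb{Z}^d_{\geq0}$ without $(t,j)$-targets. This gives (A3), provided that the number is less than $q$. For $j=0$, any $q$ consecutive integers include a multiple of $b+1$. For $j\geq1$, an interval with $q=b+2$ elements of $f^{-1}(w)$ contains all residues modulo $(b+1)^{k+2}$, and so meets $f^{-1}(wj)$.
\end{proof}

Now let $\mathcal{X}$ be a set of $N\geq1$ elements, each carrying a tile $T(x)$, and let $\sigma_1,\ldots,\sigma_d$ be permutations of $\mathcal{X}$. We write $\lambda^t(x)$ for the label in register $\lambda^t$ of $T(x)$, and similarly for other registers. Call $x$ {\it good} if $(T(x);T(\sigma_1x),\ldots,T(\sigma_dx))$ is admissible and $\sigma_t\sigma_ux=\sigma_u\sigma_tx$ for all $t,u$. Two labels {\it meet} if they occur in a common tile $T(x)$.

\begin{lemma}
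Suppose that every set of pairwise meeting labels has size at most $\omega$. Then the proportion $\eta$ of elements that are not good satisfies $\eta=\Omega(\omega^{-1-\varepsilon})$ and $\eta=\Omega(N^{-\varepsilon})$.
\label{defects}
\end{lemma}

\begin{proof}
Let $k\geq1$, $W=q^{k+1}$ and $m=b^{kh}$. By~(\ref{param}), $W^{d+2}=O(m^{2+\varepsilon})$. As $W^d\geq m^2$, we also have $W^2=O(m^\varepsilon)$. We will show that either $\eta=\Omega(m^{-\varepsilon})$, or there is $J=O(\eta m^{2+\varepsilon})$ such that
\begin{equation}
m-J\leq\omega\quad\text{and}\quad m^2-J\leq N.
\label{two}
\end{equation}
Taking the least $k$ with $m\geq2\omega$ then gives the first bound, and taking the least $k$ with $m^2\geq2N$ gives the second.

Call $x$ {\it flat} if $\sigma_t^i\sigma_u^jx$ is good for all $t\neq u$ and $0\leq i,j<W$. In that case, $\sigma_t^i\sigma_u^jx=\sigma_u^j\sigma_t^ix$ for these $i,j$, by repeatedly swapping $\sigma_t$ and $\sigma_u$ at good elements. The proportion of elements that are not flat is at most $d^2W^2\eta$. We may assume that this is at most $1/2$, since otherwise $\eta=\Omega(m^{-\varepsilon})$.

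Given $\mathbf{i}\in\{0,\ldots,W-1\}^d$, set $\pi_t=\sigma_t^{i_t}$. Say that $\mathbf{i}$ is {\it regular for $x$} if every element obtained from $x$ by applying some of $\pi_1,\ldots,\pi_d$, each at most once and in any order, is flat. A fixed $\mathbf{i}$ is irregular for an $O(\eta W^2)$ proportion of all $x$. Hence we can fix a flat $x$ for which the number $J$ of irregular vectors is $O(\eta W^{d+2})=O(\eta m^{2+\varepsilon})$.

Fix $t\leq h$ and put $x_{ij}=\sigma_t^i\sigma_{\bar t}^jx$ for $0\leq i,j<W$. By (A1), at $x_{ij}$ the register $o$ is constant, the registers with superscript $t$ depend only on $i$, and those with superscript $\bar t$ depend only on $j$. Write $\alpha_i=\lambda^t(x_{ij})$ and $\beta_j=\lambda^{\bar t}(x_{ij})$. By (A3), every segment of a row or column of this array that contains $q$ sources of a counter of its direction also contains a target of that counter.

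We claim that, for $0\leq l\leq k$, there are distinct labels $\ell_w$, $w\in[b]^l$, each of which occurs at least $q^{k-l}$ times in each of the sequences $(\alpha_i)$ and $(\beta_j)$. For $l=0$, take the label $o(x)$: it occurs among any $q$ consecutive terms. Suppose the claim holds for some $l<k$. For $w\in[b]^l$, choose $i,j$ with $\alpha_i=\beta_j=\ell_w$. For $z\in[b]$, set
$$
\ell_{wz}=\lambda^t_z(x_{ij})=\lambda^{\bar t}_z(x_{ij}).
$$
By (A2), this is well defined, and the labels $\ell_{wz}$ are pairwise distinct. Among the elements $x_{i'j}$, $0\leq i'<W$, the $(t,z)$-sources are those with $\alpha_{i'}=\ell_w$, and the $(t,z)$-targets are those with $\alpha_{i'}=\ell_{wz}$. There are $q^{k-l-1}$ disjoint segments with $q$ sources each, so $\ell_{wz}$ occurs at least $q^{k-l-1}$ times in $(\alpha_i)$. The same argument applies to $(\beta_j)$, and the claim follows.

Thus, for every $t\leq h$ and $w\in[b]^k$, there are indices $i_t(w),i_{\bar t}(w)<W$ such that
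$$
\lambda^t\big(\sigma_t^{i_t(w)}x\big)=\lambda^{\bar t}\big(\sigma_{\bar t}^{i_{\bar t}(w)}x\big),
$$
and, for fixed $t$, these labels are distinct for distinct $w$. For $\mathbf{v},\mathbf{w}\in([b]^k)^h$, set
$$
\mathbf{i}(\mathbf{v},\mathbf{w})=(i_1(v_1),\ldots,i_h(v_h),i_{h+1}(w_1),\ldots,i_d(w_h)).
$$
These are $m^2$ distinct vectors. Define $\mu^+_{\mathbf{v}}=\mu^+(\pi_1\cdots\pi_hx)$ and $\mu^-_{\mathbf{w}}=\mu^-(\pi_{h+1}\cdots\pi_dx)$. The first label depends only on $\mathbf{v}$, and the second only on $\mathbf{w}$.

Suppose that $\mathbf{i}(\mathbf{v},\mathbf{w})$ is regular. Then $y=\pi_1\cdots\pi_dx$ is good and does not depend on the order of the factors. By (A1),
$$
\lambda^t(y)=\lambda^t(\pi_tx)\ \ (t\in[d]),\qquad\mu^+(y)=\mu^+_{\mathbf{v}},\qquad\mu^-(y)=\mu^-_{\mathbf{w}}.
$$
So $y$ determines $(\mathbf{v},\mathbf{w})$, which gives $m^2-J\leq N$. Moreover, $\mu^+_{\mathbf{v}}$ and $\mu^-_{\mathbf{w}}$ meet, and by (A2) they are equal exactly when $\mathbf{v}=\mathbf{w}$.

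Finally, discard every $\mathbf{v}$ for which some $\mathbf{i}(\mathbf{v},\mathbf{w})$ is irregular. At least $m-J$ tuples $\mathbf{v}$ remain. Their labels $\mu^+_{\mathbf{v}}=\mu^-_{\mathbf{v}}$ are distinct and meet pairwise. This proves~(\ref{two}).
\end{proof}

\subsection{The pattern graph}
\label{pattern}

Number the registers by $1,\ldots,g$. The {\it type} of a tile consists of the values of its counters and the list of pairs of registers that hold equal labels. Number the types by $1,\ldots,\theta$. Let $a$ be a large integer, and let $s$ be much larger than $a$.

A {\it layout of type $\tau$} on a set of $s$ vertices is a choice of the following disjoint subsets, called {\it classes}:
\begin{itemize}
\item a {\it port}, of size $a$;
\item for each $t\in[d]$, the {\it $t$-th leg}, of size $a_t=a+(d+1)^t$;
\item for each $j\in[g]$, the {\it $j$-th register class}, of size $a+(d+1)^d+j$;
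\item two {\it type classes}, of sizes $a+(d+1)^d+g+\theta+1\pm\tau$.
\end{itemize}
The sizes are distinct and lie in $[a,2a)$. Their sum does not depend on $\tau$, and together they determine $\tau$. Set $\Lambda=a_1+\ldots+a_d$. We will use that
\begin{equation}
n_1a_1+\ldots+n_da_d=\Lambda\text{ with }n_t\in\mathbb{Z}_{\geq0}\quad\Longrightarrow\quad n_1=\ldots=n_d=1.
\label{unique}
\end{equation}
Indeed, $\sum n_t=d$ since $a$ is large, and then we compare expansions in base $d+1$.

We define finitely many graphs called {\it rules}. Each rule consists of disjoint vertex sets, called {\it bodies}, with edges inside them, and of {\it links}, which are the edges between different bodies. One body, the {\it base} $B$, is a clique on $s+1$ vertices. All other bodies have $s$ vertices. To {\it join} two sets means to add all edges between them.

\medskip

{\it Birth rules.} There is one for each admissible tuple $(T_0;T_1,\ldots,T_d)$, up to renaming. Its bodies are $B$, $S_0,S_1,\ldots,S_d$, and $S_{tu}=S_{ut}$ for $1\leq t\leq u\leq d$. Each $S_i$ has a layout of the type of $T_i$. Each $S_{tu}$ has a distinguished $a$-set, also called its port. The links are as follows.
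\begin{itemize}
\item The $t$-th leg of $S_0$ is joined to the port of $S_t$. The $u$-th leg of $S_t$ is joined to the port of $S_{tu}$.
\item Each label $\ell$ of the tuple gets a pair of vertices $B_\ell\subset B$. If $j$ is the first register of $T_i$ holding $\ell$, then the $j$-th register class of $S_i$ is joined to $B_\ell$.
\item Each other class of $S_0,\ldots,S_d$ that is not a leg (this includes the ports) is joined to its own {\it private} pair in $B$.
\end{itemize}
All these pairs in $B$ are disjoint. The number $\nu$ of links at $S_0$ depends neither on the tuple nor on $s$. The body $S_0$ is a clique with a matching of $\nu+1$ edges removed. All other bodies are cliques.

\medskip

{\it Completion rules.} For each birth rule, order the removed matching. For each $j\in[\nu+1]$, putting back its first $j$ edges gives a completion rule.

\medskip

{\it The merging rule.} Its bodies are $B$ and a clique $S_*$. Two vertices of $S_*$ are joined to the same $\Lambda+2$ vertices of $B$. A third vertex of $S_*$ is adjacent to one further vertex of $B$.

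\medskip

Let $H$ be the union of all rules, where the rules share $B$ and are otherwise disjoint. This graph is connected. Set
$$
c=\frac{{s\choose2}-2}{s}=\frac{s-1}2-\frac2s.
$$

\begin{claim}
Let $U$ be a non-empty set of vertices of a rule $R$. If $R$ is a birth rule and $U=S_0$, then exactly $c|U|+1$ edges of $R$ meet $U$. In all other cases, at least $c|U|+2$ edges do.
\label{density}
\end{claim}

\begin{proof}
In a clique on $s'\geq s$ vertices, a set of $u\geq1$ vertices meets
$$
\frac{u(s'-1)}2+\frac{u(s'-u)}2\geq cu+\frac{2u}s+\frac{u(s'-u)}2\geq cu+2
$$
edges. A proper subset of $S_0$ of size $u\geq1$ meets at least $cu+\frac{s-1}2-(\nu+1)\geq cu+2$ edges inside $S_0$. The whole of $S_0$ meets ${s\choose2}-(\nu+1)+\nu=cs+1$ edges in a birth rule, links included, and more in a completion rule. The edge sets counted for different bodies are disjoint, so it remains to sum over the bodies that meet $U$.
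\end{proof}

\subsection{Upper bound for the complete graph}
\label{construction}

Suppose that the current graph has a clique $K$ of size at least $2r$. If an edge completes a copy of a rule whose base lies in $K$, then this edge can be restored, since the rest of $H$ can be placed in the unused part of $K$. All copies below are of this kind.

Let $L=\lfloor(n/s)^{1/d}\rfloor-C_0$, where $C_0$ is a large constant, and take the tiles $T(x)$ from Lemma~\ref{tiling}. Choose the following pairwise disjoint subsets of $[n]$:
\begin{itemize}
\item for each $x\in\{0,\ldots,L-1\}^d$, an $s$-set $X_x$ with a layout of the type of $T(x)$;
\item a pair for each label used in this box;
\item for each residue in $(\mathbb{Z}/2\mathbb{Z})^d$, one private pair for each class of a layout;
\item a spare set of $2r$ vertices.
\end{itemize}
There is room for them when $C_0$ is large. Call $x$ {\it inner} if all its coordinates are at least 2. Let $K$ consist of all vertices outside the sets $X_x$ with $x$ inner. Then $|K|=O(n^{1-1/d})$.

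For inner $x$, define an embedding $\varphi_x$ of the birth rule of the tuple $(T(x);T(x-e_1),\ldots,T(x-e_d))$ into $K_n$. It maps $S_0$ to $X_x$, $S_t$ to $X_{x-e_t}$, and $S_{tu}$ to $X_{x-e_t-e_u}$, respecting the classes. It maps each $B_\ell$ to the pair of the corresponding label. The private pairs of the body placed at position $y$ go to the private pairs of $y$ modulo 2. The rest of $B$ goes to the spare set. The map is injective because $x,x-e_1,\ldots,x-e_d$ are distinct modulo 2.

The graph $F$ consists of:
\begin{itemize}
\item a weakly saturated graph on $K$ with $O(|K|)$ edges;
\item for each inner $x$, all but one of the $cs+1$ edges of the image of $\varphi_x$ that meet $X_x$;
\item for each inner $x$ with a coordinate equal to $L-1$, the edges joining two vertices of the port of $X_x$ to the same $\Lambda+2$ vertices of $K$.
\end{itemize}
Thus $|E(F)|\leq cn+O(n^{1-1/d})$. Let us check that $F$ is weakly saturated.

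First restore the clique on $K$. Then treat the inner $x$ in increasing order of the sum of coordinates. When we reach $x$, all edges of the image of $\varphi_x$ that avoid $X_x$ are present. Indeed, all bodies other than $S_0$ are mapped to cliques. If $x-e_t$ is inner, then the required links of $X_{x-e_t}$ belong to the image of $\varphi_{x-e_t}$. If it is not inner, then they lie inside $K$. So the birth rule restores the omitted edge, and the completion rules turn $X_x$ into a clique.

Now treat the inner $x$ in the reverse order, merging each $X_x$ into the growing clique $K$. When we reach $x$, two vertices $u,u'$ of the port of $X_x$ have a set $M$ of $\Lambda+2$ common neighbours in $K$. If $x$ has a coordinate $L-1$, this is built into $F$. Otherwise, $M$ consists of the private pair of the port and the $t$-th legs of the sets $X_{x+e_t}$, $t\in[d]$.

The merging rule restores all edges between $X_x\setminus\{u,u'\}$ and $K\setminus M$. Any remaining edge $\{v,z\}$ with $v\in X_x$ and $z\in K$ is then restored by the same rule, using two vertices of $X_x\setminus\{u,u',v\}$ and $\Lambda+2$ vertices of $K\setminus(M\cup\{z\})$. In the end $K=[n]$. This proves the upper bound in the first part of Theorem~\ref{counter}.

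\subsection{Lower bound for an arbitrary host}
\label{lower}

Let $G$ have $n$ vertices and $\delta(G)\geq3s$. Let $F$ be weakly $(G,H)$-saturated, and set $P=|E(F)|-cn$. Let $f_1,f_2,\ldots$ be the restored edges, in order. Every edge of $H$ lies in a rule. So, for each $i$, we can fix a rule $R_i$ and an embedding $\varphi_i$ of $R_i$ into $F+f_1+\ldots+f_i$ whose image contains $f_i$.

Let $\Gamma_i$ be the union of the first $i$ images, with $\Gamma_0$ having no vertices, and let $\Gamma$ be the union of all images. Set $U_i=V(\Gamma_i)\setminus V(\Gamma_{i-1})$ and $E_i=E(\Gamma_i)\setminus E(\Gamma_{i-1})$. Then $f_i\in E_i$, and all other edges of $E_i$ belong to $F$. The set $E_i$ contains every edge of the $i$-th image that meets $U_i$. By Claim~\ref{density}, each step $i$ is of one of three kinds:
\begin{itemize}
\item a {\it closing} step: $U_i=\varnothing$ and $E_i=\{f_i\}$;
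\item a {\it birth} step: $R_i$ is a birth rule, $U_i=\varphi_i(S_0)$, and $E_i$ consists of the $cs+1$ edges of the image that meet $U_i$;
\item a {\it paid} step: $|E_i|-1\geq c|U_i|+1$.
\end{itemize}
If $P_1$ is the number of paid steps, then
\begin{equation}
|E(F)|\geq c|V(\Gamma)|+P_1+|E(G)\setminus E(\Gamma)|.
\label{count}
\end{equation}

For a birth step $i$, call $Y=U_i$ a {\it cell}. Cells are pairwise disjoint, and each inherits a layout from $S_0$. Let $N_u(Y)=\varphi_i(\text{port of }S_u)$ be the set to which the $u$-th leg of $Y$ is joined at birth. For a tile $T$ of the tuple defining $R_i$, let $\varphi_i(T)$ be obtained by replacing each label $\ell$ with the pair $\varphi_i(B_\ell)$. The tile of $Y$ is $T(Y)=\varphi_i(T_0)$.

Each cell is born {\it alive} and with {\it load} $0$. Suppose that a cell $Y$ is born at step $i$, and that $\varphi_i(S_t)$ is a cell $X$ that is alive just before this step. Then we call $X$ the {\it $t$-parent} of $Y$, call $Y$ a {\it $t$-child} of $X$, and increase the load of $X$ by $a_t$. A cell stops being alive as soon as its load is at least $\Lambda$, or the image used in a paid step meets it.

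\begin{claim}
While a cell $X$ is alive, the edges of $\Gamma_i$ with exactly one end in $X$ are its links at birth and, for each $t$ and each $t$-child $Y$ born so far, the edges joining the port of $X$ to the $t$-th leg of $Y$.

Moreover, if $X$ is the $t$-parent of a cell born at step $i$, then $\varphi_i$ maps the port of $S_t$ onto the port of $X$, $T(X)=\varphi_i(T_t)$, and $N_u(X)=\varphi_i(\text{port of }S_{tu})$ for all $u\in[d]$.
\label{alive}
\end{claim}

\begin{proof}
We use induction on $i$. Suppose that $X$ is alive before step $i$, and let $\partial X$ be the bipartite graph formed by the edges of $\Gamma_{i-1}$ with exactly one end in $X$. By the induction hypothesis, $\partial X$ is a vertex-disjoint union of complete bipartite graphs whose parts in $X$ are the classes of $X$. It has at most $\nu+a\Lambda$ edges. Every vertex of $X$ has degree at most $\Lambda+1$ in it.

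A paid step either avoids $X$ or ends its life, so consider the other two kinds. Every body is $(s-2)$-edge-connected, and $s-2>\nu+a\Lambda+1$. Hence $\varphi_i$ maps each body either onto $X$ or entirely outside $X$. The base is mapped outside, since $|B|>|X|$.

Let the step be closing, and suppose that $f_i$ has exactly one end in $X$. Then some body is mapped onto $X$, and $f_i$ is the image of one of its links. If $R_i$ is the merging rule, then two vertices of $X$ have degree at least $\Lambda+2$ in $\partial X+f_i$, which is impossible. In every other rule, each link lies in a 4-cycle of links between the same two bodies. So the ends of $f_i$ are connected by a path in $\partial X$. The components of $\partial X$ are complete bipartite, so $f_i$ is already present, a contradiction.

Let the step be a birth. It adds edges at $X$ only if $X=\varphi_i(S_t)$ for some $t\in[d]$. The image of $R_i-S_0$ lies in $\Gamma_{i-1}$. In $R_i-S_0$, the vertices of each class of $S_t$ have a common neighbour outside $S_t$. Therefore each class of $S_t$ is mapped into a single class of $X$. Two classes cannot be mapped into the same one, as all sizes lie in $[a,2a)$. The two layouts have the same number of classes and the same total size. Hence each class is mapped onto a class of equal size.

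It follows that $T(X)$ and $T_t$ have the same type, and that each class of $S_t$ is mapped onto the corresponding class of $X$. In particular, the new edges at $X$ join its port to the $t$-th leg of the new cell, as claimed.

Now take a class of $S_t$ other than the port. Its neighbourhood outside $S_t$ is mapped into the outer neighbourhood of the corresponding class of $X$. The latter has not changed since the birth of $X$, and has the same size, $2$ or $a$. So the map is onto. For register classes, this gives $T(X)=\varphi_i(T_t)$. For legs, it gives the formula for $N_u(X)$.
\end{proof}

Let $P_2$ be the number of vertices that lie outside $\Gamma$ or in a cell that is alive at the end. By Claim~\ref{alive}, such a vertex has degree at most $s+\Lambda$ in $\Gamma$. So it is incident with at least $2s-\Lambda\geq2(c+1)$ edges of $E(G)\setminus E(\Gamma)$. Then~(\ref{count}) gives
$$
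|E(F)|\geq c(n-P_2)+P_1+(c+1)P_2,\quad\text{that is,}\quad P\geq P_1+P_2.
$$
Let $\mathcal{X}$ be the set of cells and $N=|\mathcal{X}|$. Then $n-O(P)\leq sN\leq n$. We may assume that $N\geq n/(2s)$, since otherwise $P=\Omega(n)$ and we are done.

A cell with final load less than $\Lambda$ is either alive at the end or met by a paid step. So there are $O(P)$ such cells. Each cell has at most one $t$-parent for each $t$, so the loads sum to at most $N\Lambda$. Therefore all but $O(P)$ cells have final load exactly $\Lambda$. By~(\ref{unique}), each of these has exactly one $t$-child for every $t$.

Define $\sigma_tY$ to be the $t$-parent of $Y$ whenever this parent exists and has final load $\Lambda$. This is an injective partial map, defined on $N-O(P)$ cells. Extend it arbitrarily to a permutation of $\mathcal{X}$.

For all but $O(P)$ cells $Y$, and for all $t,u$, the cell $\sigma_tY$ is the $t$-parent of $Y$ and $\sigma_u\sigma_tY$ is the $u$-parent of $\sigma_tY$. We show that such a $Y$ is good. Let it be born at step $i$. By Claim~\ref{alive}, the tuple
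$$
(T(Y);T(\sigma_1Y),\ldots,T(\sigma_dY))=(\varphi_i(T_0);\varphi_i(T_1),\ldots,\varphi_i(T_d))
$$
is admissible. By the same claim,
$$
\text{port of }\sigma_u\sigma_tY=N_u(\sigma_tY)=\varphi_i(\text{port of }S_{tu})=N_t(\sigma_uY)=\text{port of }\sigma_t\sigma_uY.
$$
Cells are disjoint, so $\sigma_u\sigma_tY=\sigma_t\sigma_uY$.

Finally, two distinct labels that meet are disjoint pairs inside one image of the clique $B$. So any $j\geq2$ pairwise meeting labels span a clique of size $2j$ in $G$. Thus Lemma~\ref{defects} applies with $\omega=\omega(G)$ and $\eta=O(P/N)$. It gives
$$
P=\Omega\left(n\,\omega(G)^{-1-\varepsilon}\right)\quad\text{and}\quad P=\Omega\left(n^{1-\varepsilon}\right).
$$
This proves the second part of Theorem~\ref{counter} and, for $G=K_n$, the lower bound in the first part. $\Box$

\section{Proof of Theorem~\ref{transfer}}

From now on, $H$ is again an arbitrary pattern graph. We let $G=G(n,p)$ contain the union of three independent copies $G_1,G_2,G_3$ of $G(n,p/3)$. As in~\cite{BMTZ,KMMT}, we start by restoring edges in the common neighbourhood of a clique.

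\subsection{Auxiliary claims}

\begin{claim}
Let $K=K(n)$ be a positive integer with $(p/3)^K\geq n^{-1/10}$. Let $y\in[K]$, and let $z\in[n^{3/4},2n^{3/4}]$ be an integer. Then whp $G_1\cup G_2$ has a clique $Q_0$ of size $y$ and a set $Z$ of $z$ common neighbours of $Q_0$ such that every set of at most $K$ vertices has at least $n^{3/5}$ common neighbours in $Z$.
\label{reservoir}
\end{claim}

\begin{proof}
Note that $K\leq\ln n$. By the Chernoff bound and the union bound, whp every set of at most $K$ vertices has at least $n^{0.9}/2$ common neighbours in $G_1$. So $Q_0$ and $Z$ can be chosen greedily in $G_1$. In $G_2$, a set of at most $K$ vertices has in expectation at least $(z-K)n^{-1/10}\geq n^{0.65}/2$ common neighbours in $Z$, and the same bounds finish the proof.
\end{proof}

Call a vertex {\it anchored} if, in the current graph, its neighbourhood contains an $r$-clique inside $Z$.

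\begin{claim}
Let $Z$ be as in Claim~\ref{reservoir}, with $K\geq3r+2$, and suppose that all edges of $G|_Z$ are present. Then all vertices of $Z$ are anchored, and every edge of $G$ between two anchored vertices can be restored, possibly after some other edges.
\label{anchor}
\end{claim}

\begin{proof}
The first assertion follows by choosing a clique greedily. Let $u,v$ be anchored by cliques $Q_u,Q_v$. Greedily choose an $r$-clique $Q\subset Z$ in the common neighbourhood, in $G$, of $Q_u\cup Q_v\cup\{u,v\}$. By $(*)$, we can restore the edges from $u$ to $Q$ using $Q_u$, then those from $v$ to $Q$ using $Q_v$, and then $\{u,v\}$ using $Q$.
\end{proof}

Let $Y_1,\ldots,Y_l$ be the layers of $F_n$, and set $V_i=Y_1\cup\ldots\cup Y_i$. Let $D_i$ be the set of edges of $F_n|_{V_i}$ that meet $Y_i$. Set $k'=r(k+1)$.

\begin{claim}
If $|V_{i-1}|\geq k'$, then there is a weakly saturated graph $J_i$ on $R\sqcup Y_i$, where $R$ is a clique of size $k'$, in which at most $|D_i|$ edges meet $Y_i$.
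\label{roots}
\end{claim}

\begin{proof}
If $|D_i|\geq r|Y_i|$, join $Y_i$ to $r$ vertices of $R$ and use $(*)$. Otherwise, let $M$ be the set of vertices of $V_{i-1}$ not incident with $D_i$. Since $|V_{i-1}\setminus M|<rk$, we can choose $R\subset V_{i-1}$ of size $k'$ containing $V_{i-1}\setminus M$, and then $|R\cap M|\geq r$. Let $J_i$ consist of $D_i$ and the clique on $R$.

Restore edges in the complete graph on $R\cup Y_i$, starting from $J_i$, for as long as possible. The resulting graph $\bar J$ does not depend on the order, so it is invariant under permutations of $R\cap M$. Extend it to a graph $J'$ on $V_i$ in which $V_{i-1}$ is a clique and all vertices of $M$ have the same neighbours in $Y_i$.

No edge can be restored in $J'$. Indeed, a permutation of $M$ would move the corresponding copy of $H$ into $R\cup Y_i$, contradicting the choice of $\bar J$. But $J'$ contains the weakly saturated graph $F_n|_{V_i}$. So $J'$ is complete, and hence so is $\bar J$.
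\end{proof}

\subsection{Embedding the layers}

We use the following consequence of a theorem of Alon and F\"uredi~\cite{AF}. If a graph on $N$ vertices has maximum degree at most $\Delta=O(\ln N)$, and $\rho^\Delta\geq N^{-1/2}$, then whp $G(N,\rho)$ contains a copy of it.

Set $K=5rk$. Then $(p/3)^K\geq(p/2)^{2K}\geq n^{-1/10}$. Let $j$ be the least index with $|V_j|\geq k'$, and let $j'$ be the least index with $|V_{j'}\setminus V_j|\geq n^{3/4}$. Apply Claim~\ref{reservoir} with $y=|V_j|\leq k'+k$ and $z=|V_{j'}\setminus V_j|$.

By the Alon--F\"uredi theorem applied to $G_3$, whp $Z$ can be partitioned into cliques of sizes $|Y_i|$, $j<i\leq j'$, and $[n]\setminus(Q_0\cup Z)$ into cliques of sizes $|Y_i|$, $i>j'$. Denote these cliques by $Y_i'$. For $j<i\leq j'$, let $R_i$ be one fixed $k'$-subset of $Q_0$. For $i>j'$, greedily choose a $k'$-clique $R_i\subset Z$ in the common neighbourhood of $Y'_i$. Each set $R_i\cup Y'_i$ is a clique of $G$.

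Place a copy of $F_n|_{V_j}$ on $Q_0$. For each $i>j$, identify $R$ with $R_i$ and $Y_i$ with $Y_i'$, and place the edges of $J_i$ that meet $Y_i$. This uses at most $|E(F_n)|$ edges.

First restore the clique $Q_0$, and then the cliques $R_i\cup Y_i'$ for $j<i\leq j'$. By $(*)$, we can now restore all of $G|_{Q_0\cup Z}$. Next restore the cliques $R_i\cup Y'_i$ for $i>j'$. Now every vertex is anchored, so Claim~\ref{anchor} restores the rest of $G$. This proves the upper bound.

For the lower bound, every two vertices of $G$ have an $r$-clique in their common neighbourhood in $Z$. So $G$ is weakly saturated, and therefore so is every weakly $(G,H)$-saturated graph. $\Box$

\section{Proof of Theorem~\ref{upper}}

In this section, constants may depend on $H$ and $p$. Write $w(m)=\wsat(K_m,H)$.

\begin{lemma}
There is a constant $C$ with the following property. If integers $D=D(n)\to\infty$ and $m=m(n)$ satisfy $\sqrt n\leq m\leq ne^{-CD^2}$, then whp
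$$
\wsat(G(n,p),H)\leq\frac{n}{m}\,w(m)+O\left(\frac{n\ln D}D\right).
$$
\label{approx}
\end{lemma}

\subsection{Proof of Lemma~\ref{approx}}

Let $k=\Theta(\ln n)$ be the largest integer with $(p/3)^k\geq n^{-1/10}$. Note that $D^2=O(k)$.

\medskip

{\it A template of small degree.} Let $F$ be a minimum weakly saturated graph on $[m]$. List the edges of $K_m$, starting with those of $F$ and continuing in the order of restoration. An edge is {\it early for $v$} if it is among the first $D$ edges at $v$, and {\it early} if it is early for one of its ends. There are at most $Dm$ early edges. For an early edge $e$, let $H_e$ be the single edge $e$ if $e\in E(F)$. Otherwise, let $H_e$ be the copy of $H$ used to restore $e$. Let $J$ be the union of all $H_e$.

Select each vertex of $[m]$ independently with probability $8\ln D/D$. By the Chernoff bound, with probability at least $1-1/D$, a given vertex $v$ is joined to at least $r$ selected vertices by edges that are early for $v$. Let $A$ consist of the selected vertices, the vertices for which this event fails, and the at most $rm/D$ vertices that lie in more than $D^2$ of the graphs $H_e$. Fix an outcome with $|A|=O(m\ln D/D)$, and set $Y=[m]\setminus A$. Every $v\in Y$ has degree at most $rD^2$ in $J$, and is joined to an $r$-set $A_v\subset A$ by edges that are early for $v$.

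Given a colouring $\chi:A\to[k]$, call an early edge $e$ {\it spoiled} if $\chi$ is not injective on $V(H_e)\cap A$. Call $v\in Y$ {\it spoiled} if $\chi$ is not injective on $A_v$. By considering a random colouring, we can fix $\chi$ with $O(Dm/k)=O(m/D)$ spoiled edges and vertices.

\medskip

{\it Packing the template.} Apply Claim~\ref{reservoir} with $K=k$, $y=r$ and $z=\lceil n^{3/4}\rceil$. Greedily choose $\lceil2\sqrt n\rceil$ disjoint $k$-cliques in $Z$, and identify each of them with $[k]$. A {\it placement} is a map $\psi:[m]\to[n]$ such that
\begin{itemize}
\item $\psi$ sends $A$ into one of these cliques according to $\chi$;
\item $\psi$ sends $Y$ injectively into $[n]\setminus(Q_0\cup Z)$;
\item $\psi$ sends every edge of $J$ that meets $Y$ to an edge of $G_3$.
\end{itemize}
We construct placements with disjoint sets $\psi(Y)$, one at a time, while the set $U$ of uncovered vertices outside $Q_0\cup Z$ has size at least $n/D$. There are at most $n/|Y|\leq2\sqrt n$ rounds, and each round uses a new clique $Q$.

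In a round, we embed the vertices of $Y$ greedily. We expose only pairs of $G_3$ with an end in $Q$ or in a vertex that has already been used. Hence, at the start of each round, the pairs inside $U$ and between $U$ and $Q$ are unexposed. If $C$ is large, a set of at most $rD^2$ vertices of $U\cup Q$ has in expectation at least $\frac n{2D}(p/3)^{rD^2}\geq2m$ common neighbours in $U$. So, with probability at least $1-n^{rD^2+1}e^{-m/4}$, all such sets have at least $m$ common neighbours in $U$, and then the greedy embedding succeeds. Thus whp all rounds succeed.

\medskip

{\it Restoring $G$.} Start with the following edges:
\begin{itemize}
\item all edges inside $Q_0$ and between $Q_0$ and $Z$;
\item $r$ edges to a clique in $Z$ from each uncovered vertex, and from each $\psi(v)$ with $v$ spoiled;
\item the edge $\psi(e)$, for each placement $\psi$ and each early edge $e$ that meets $Y$ and is either in $F$ or spoiled.
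\end{itemize}
Since $w(m)=O(m)$, the number of these edges is at most
$$
O\left(n^{3/4}+\frac nD\right)+\frac n{|Y|}\left(w(m)+O\left(\frac mD\right)\right)=\frac nm\,w(m)+O\left(\frac{n\ln D}D\right).
$$
By $(*)$, we can restore $G|_Z$. Fix a placement $\psi$. We show by induction along the list that $\psi(e)$ can be restored whenever it is an edge of $G$. Observe that, once all edges early for $v\in Y$ have been treated, $\psi(v)$ is anchored. Indeed, either $v$ is spoiled, or $\psi(v)$ is joined to the $r$-clique $\psi(A_v)$.

If $e$ is not early for any of its ends in $Y$, then both ends of $\psi(e)$ are anchored, and Claim~\ref{anchor} applies. Otherwise, $e$ is early and meets $Y$. If it is in $F$ or is spoiled, then $\psi(e)$ is present from the start. If not, then $\psi$ is injective on $V(H_e)$ and maps $H_e$ to a copy of $H$ in $G$. All other edges of $H_e$ precede $e$ in the list, so $\psi(e)$ can be restored.

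After treating all placements, every vertex of $G$ is anchored, and Claim~\ref{anchor} finishes the proof. $\Box$

\subsection{Choice of the parameters}

For the second part of Theorem~\ref{upper}, apply Lemma~\ref{approx} with $m=\lceil\sqrt n\rceil$ and $D=\lfloor\sqrt{\ln n/(3C)}\rfloor$.

For the first part, let
$$
\phi(x)=\min\left\{\frac{w(m)+r^2}m:\ r\leq m\leq x\right\}.
$$
This function is non-increasing and positive, so it converges. Clearly, $w(n)\geq n\phi(n)-r^2$. By~(\ref{subadd}), some multiple $m\in[x/2,x]$ of the minimiser satisfies $w(m)/m\leq\phi(x)$. Apply Lemma~\ref{approx} with $D=\lfloor(\ln n)^{1/3}\rfloor$ and such an $m$ for $x=x_n:=n\exp(-C(\ln n)^{2/3})$. We get that whp
$$
\wsat(G(n,p),H)-w(n)\leq n\big(\phi(x_n)-\phi(n)\big)+O\left(\frac{n\ln\ln n}{(\ln n)^{1/3}}\right).
$$
Let $\mathcal{N}$ be the set of those $n$ for which $\phi(x_n)-\phi(n)\leq(\ln n)^{-1/3}$. It remains to show that $\mathcal{N}$ has logarithmic density 1.

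Let $T$ be large, and cover $[T,2T]$ by consecutive intervals of length $\Delta=C(2T)^{2/3}$. Suppose that one of them contains $\ln n$ for some $n\notin\mathcal{N}$ with $n\leq e^{2T}$. Then $\phi(e^t)$ drops by at least $(2T)^{-1/3}$ over this interval and the interval of length $\Delta$ just before it. The total drop of $\phi(e^t)$ on $[T-\Delta,\infty)$ is $o(1)$, so there are $o(T^{1/3})$ such intervals. Therefore the sum of $1/n$ over $n\in[e^T,e^{2T}]\setminus\mathcal{N}$ is $o(T^{1/3}\Delta)=o(T)$. Summing over $T$ equal to powers of 2 completes the proof. $\Box$

\end{document}
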